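\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Decay of $L^1$ bounded KdV solutions]{Dynamics of $L^1$ bounded solutions of KdV: decay and smoothing from a pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53; Secondary 35B40, 37K15}
\keywords{KdV equation, decay estimates, Kato smoothing, reflectionless potentials}

\begin{document}

\begin{abstract}
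We give a short proof of Mu\~noz's theorem that KdV solutions bounded in $L^1\cap H^1$ tend to zero in the region $|x|\lesssim t^{1/2}/\log t$ and satisfy a global Kato smoothing estimate. The key observation is that the $L^1$ bound forces the reflection coefficient to vanish. The density and the flux in the equation itself are then nonnegative, and both conclusions follow by integrating the equation once. No smallness, energy identity or well-posedness theory is used. We also give a brief independent proof of the decay for Gardner-type perturbations.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Description of the problem}
We study real-valued solutions of
\begin{equation}\label{gKdV}
u_t+(u_{xx}+f(u))_x=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $f(s)=s^2+f_1(s)$, with $f_1\in C^1(\R)$ and $f_1(s)=o(s^2)$ as $s\to0$. The main case is $f_1=0$, the Korteweg-de Vries (KdV) equation. Solitons prevent decay on the whole line, so one looks for decay in a region that they leave behind. For fixed $C>0$, set
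\[
I(t):=\Big(-\frac{C|t|^{1/2}}{\log|t|},\frac{C|t|^{1/2}}{\log|t|}\Big),\qquad |t|\ge2.
\]

Mu\~noz \cite{Mu} showed that small $H^1$ solutions which stay bounded in $L^1$ tend to zero in $H^1(I(t))$. The result was published in his joint work with Ponce \cite{MP}. The proof chains three virial identities, for $u$, $u^2$ and the energy density, with five weights living at the scale $t^{1/2}/\log t$. Later work, surveyed in \cite{Mu2}, removes the $L^1$ hypothesis but gives decay near the origin only along a sequence of times.

A separate line of research concerns KdV solutions without radiation. Marchenko \cite{Ma} described reflectionless potentials by positive measures, and Hur, McBride and Remling \cite{HMR} gave a direct approach to his description. Reflectionless potentials in $L^1$ were classified by Hryniv, Melnyk and Mykytyuk \cite{HMM}, and Eckhardt \cite{Ec} proved that the corresponding solutions split into solitons. Friederich \cite{Fr} proved that Schwartz solutions which leave no $L^2$ mass far behind a ray $x=vt$, $v>0$, are multi-solitons. Here we show that the solutions considered in \cite{Mu} are reflectionless, and that this makes their decay almost immediate.

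\subsection{Main results}
The following statement contains \cite[Theorem 1.1]{Mu}.

\begin{thm}[KdV case]\label{TH1}
Let $u\in C(\R,H^1)\cap L^\infty(\R,L^1)$ solve KdV in the sense of distributions. Then
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\|u(t)\|_{H^1(I(t))}=0,
\end{equation}
and, for every $c_0>0$,
\begin{equation}\label{Kato}
\int_0^\infty\!\!\int e^{-c_0|x|}\,(u^2+u_x^2+u_{xx}^2)\,dx\,dt<\infty .
\end{equation}
No soliton or breather remains in $I(t)$: if $u\not\equiv0$ and $u(t+T,x)=u(t,x-\ell)$ for some $T>0$ and $\ell\in\R$, then $\ell>0$.
\end{thm}

Throughout, $M:=\sup_t\|u(t)\|_{L^1}$. By Fatou's lemma this equals the essential supremum, and we may assume $M>0$.

\begin{rem}
The proof gives decay in $L^1\cap H^2$ on the whole half-line $x<a(t)$ as $t\to+\infty$, for any $a(t)=o(t^{1/2})$. It also bounds \eqref{Kato} explicitly in terms of $M$ and $c_0$. That smallness is unnecessary for the $L^2$ decay was already noted in \cite{Mu2}.
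\end{rem}

\begin{rem}[About the smoothing estimate]\label{gap}
In \cite{Mu}, estimate \eqref{Kato} is deduced by taking the scale $\la(t)$ of the weights to be constant. However, the first virial identity there has an error term, linear in $u$, which is bounded by $\la(t)^{-5/2}\|u(t)\|_{L^2}$. This bound is not integrable in time for constant $\la$, so that deduction needs an additional argument. No such error term occurs in our proof.
\end{rem}

Our proof of Theorem \ref{TH1} is specific to KdV. For perturbations, we show separately that the virial argument of \cite{Mu} can be reduced to two inequalities with one weight profile. As in \cite{Mu}, solutions in the next statement are understood to obey the weighted mass and energy identities; Section \ref{S5} says exactly what is used.

\begin{thm}[Gardner-type equations]\label{TH2}
For each $f$ as above there is $\ve>0$ with the following property. Every solution $u\in C(\R,H^1)\cap L^\infty(\R,L^1)$ of \eqref{gKdV} with $\sup_t\|u(t)\|_{H^1}<\ve$ satisfies \eqref{decay} and, with $\la(t):=t^{1/2}/\log t$,
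\begin{equation}\label{Kato2}
\int_2^\infty\frac1{\la(t)}\int\sech^2\Big(\frac{x}{\la(t)}\Big)(u^2+u_x^2+u_{xx}^2)\,dx\,dt<\infty .
\end{equation}
In particular, such a solution is periodic in time only if it is zero.
\end{thm}

\begin{rem}
The fixed-weight bound \eqref{Kato} is also asserted for $f_1\ne0$ in \cite[Theorem 1.2]{Mu}, through the step discussed in Remark \ref{gap}. We do not prove that extension.
\end{rem}

The idea behind Theorem \ref{TH1} is a familiar linear fact: a solution of the Airy equation that stays bounded in $L^1$ must vanish, since $\|u(0)\|_{L^\infty}\lesssim t^{-1/3}\|u(t)\|_{L^1}$. In Section \ref{S2} we apply this argument to the reflection coefficient in place of the Fourier transform. In Section \ref{S3} we deduce that
\[
u\ge0,\qquad |u_x|+|u_{xx}|\lesssim u,\qquad u_{xx}+u^2\ge\tfrac23u^2 .
\]
Derivatives therefore need no estimates of their own, and Section \ref{S4} concludes by testing the equation against a monotone weight. Beyond basic ODE and complex analysis, we use two textbook facts, van der Corput's lemma and the Herglotz representation. No inverse scattering is involved.

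Lemma \ref{evol} is the law of Gardner, Greene, Kruskal and Miura \cite{GGKM}, which we verify for our class of solutions. The measure and the moment relations in Section \ref{S3} come from \cite{Ma,HMR}, and we reprove what we need. Testing the equation against a monotone weight is the starting point of \cite{Mu}, and \eqref{HL} is the easy half of the Hopf-Lax formula. To our knowledge, Corollary \ref{zero} and its use in this problem are new.

\section{Vanishing of the reflection coefficient}\label{S2}

Let $q\in H^1$ be real, with $\|q\|_{L^1}\le M/3$. For $z\ne0$ with $\pm\re z\le0$, the Jost solutions $\psi_\pm=e^{zx}m_\pm$ of
\begin{equation}\label{ODE}
\psi''+q\psi=z^2\psi
\end{equation}
are given by
\begin{equation}\label{Vol}
m_\pm(x)=1+\int_{\pm\infty}^x\frac{e^{2z(y-x)}-1}{2z}\,q\,m_\pm\,dy,
\qquad
m_\pm'(x)=-\int_{\pm\infty}^xe^{2z(y-x)}q\,m_\pm\,dy .
\end{equation}
The first equation is solved by iteration, the $n$-th term being at most $(M/(3|z|))^n/n!$ in modulus. Hence $m_\pm$ and $m_\pm'$ are bounded in terms of $M$ and $|z|$, continuous in $(x,z)$, holomorphic in $z$ in the open half-plane, and real for real $z$. Moreover,
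\begin{equation}\label{large}
|m_\pm-1|\le \tfrac12,\qquad |m_\pm'|\le \tfrac12M\qquad\text{for }|z|\ge M .
\end{equation}

For $z=ik$ with $k>0$, both solutions are defined. Their Wronskian
\[
b[q]:=\psi_-\psi_+'-\psi_-'\psi_+=e^{2ikx}(m_-m_+'-m_-'m_+)
\]
does not depend on $x$, and is the reflection coefficient up to a nonzero factor. Letting $x\to\pm\infty$, we get
\begin{equation}\label{b}
b[q]=\lim_{x\to-\infty}e^{2ikx}m_+'=-\lim_{x\to+\infty}e^{2ikx}m_-'=\int e^{2iky}q\,m_-\,dy .
\end{equation}

From now on $q:=u/3$, so that $q_t=-q_{xxx}-3(q^2)_x$. We write $b(t,k)$ for $b[q(t)]$.

\begin{lem}\label{evol}
For $k>0$ we have $b(t,k)=e^{-8ik^3t}\,b(0,k)$.
\end{lem}

\begin{proof}
Fix $z=ik$. For two potentials $p,\tilde p$ as above, the function $\tilde\psi_-\psi_+'-\tilde\psi_-'\psi_+$ has derivative $(\tilde p-p)\tilde\psi_-\psi_+$. Its limits at $\pm\infty$ are given by \eqref{b}, so
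\begin{equation}\label{diff}
b[\tilde p]-b[p]=\int(\tilde p-p)\,\tilde\psi_-\psi_+ .
\end{equation}

Suppose that $p$ has compact support, and put $P:=\psi_-\psi_+$ and $S:=\psi_-'\psi_+'$. By \eqref{ODE}, $P''=2S+2(z^2-p)P$ and $S'=(z^2-p)P'$. Therefore $P\in H^3_{\rm loc}$ and
\[
pP'''+3p^2P'=\big(4z^2(z^2P-S)-p^2P\big)' .
\]
To the right of the support $\psi_+=e^{zx}$, so $z^2P-S=zb[p]$. To the left $\psi_-=e^{zx}$, so $z^2P-S=-zb[p]$. Thus
\begin{equation}\label{eigen}
\int(pP'''+3p^2P')=8z^3\,b[p].
\end{equation}

Now take $p(t)=\chi q(t)$, where $\chi(x)=\chi_1(x/R)$, $R\ge1$, and $\chi_1\in C_c^\infty(\R,[0,1])$ equals $1$ on $[-1,1]$. The equation gives $q\in C^1(\R,H^{-2})$. By \eqref{ODE} and \eqref{Vol}, the Jost solutions of $p(t)$ are continuous in $t$ with values in $C^2_{\rm loc}$. Difference quotients in \eqref{diff} then give
\[
\frac{d}{dt}b[p]=\langle q_t,\chi P\rangle=\int \big(q(\chi P)'''+3q^2(\chi P)'\big).
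\]
Subtracting \eqref{eigen},
\[
\Big(\frac d{dt}-8z^3\Big)b[p]=\int q\,(3\chi'P''+3\chi''P'+\chi'''P)+3\int q^2\big(\chi'P+(\chi-\chi^2)P'\big).
\]
On a bounded time interval, $q,P,P',P''$ are bounded uniformly in $R$. The right side is thus $O(\int_{|x|\ge R}|q(t)|)$, which is bounded and tends to zero for each $t$ as $R\to\infty$. Also $b[p(t)]\to b(t,k)$ by \eqref{diff}. We multiply by $e^{-8z^3t}$, integrate in time and let $R\to\infty$.
\end{proof}

We now use that the $L^1$ bound is uniform in time.

\begin{cor}\label{zero}
For all $t\in\R$ and $k>0$ we have $b(t,k)=0$.
\end{cor}

\begin{proof}
Inserting the series for $m_-$ in \eqref{b},
\[
b(t,k)=\sum_{n\ge0}\frac1{(2ik)^n}\int_{y_n<\dots<y_0}
\Big[e^{2iky_0}\prod_{j=1}^n\big(e^{2ik(y_j-y_{j-1})}-1\big)\Big]\prod_{j=0}^nq(t,y_j)\,dy .
\]
The bracket is a sum of $2^n$ terms $\pm e^{i\xi k}$, with $\xi\in\R$ independent of $k$. Van der Corput's lemma for the third derivative \cite[Ch.~VIII, \S1.2]{St} gives an absolute constant $K$ such that, for $0<\alpha<\beta$, $t>0$ and $\xi\in\R$,
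\[
\Big|\int_\alpha^\beta e^{i(8tk^3+\xi k)}\,k^{-n}\,dk\Big|\le K\,t^{-1/3}\alpha^{-n}.
\]
By Lemma \ref{evol} and Fubini's theorem,
\[
\Big|\int_\alpha^\beta b(0,k)\,dk\Big|=\Big|\int_\alpha^\beta e^{8ik^3t}\,b(t,k)\,dk\Big|
\le K\,t^{-1/3}\sum_{n\ge0}\frac{M^{n+1}}{\alpha^n(n+1)!}.
\]
The right side tends to zero as $t\to\infty$. Since $\alpha,\beta$ are arbitrary and $b(0,\cdot)$ is continuous, $b(0,\cdot)=0$. Lemma \ref{evol} extends this to all times.
\end{proof}

\section{Pointwise control of the derivatives}\label{S3}

\begin{lem}\label{point}
For every $t$, the function $u(t)$ is of class $C^2$, and
\begin{equation}\label{pw}
0\le u\le M^2,\qquad |u_x|\le2Mu,\qquad |u_{xx}|\le4M^2u,\qquad u_{xx}+u^2\ge\tfrac23u^2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$, and let $\im z>0$. By \eqref{ODE}, $\im(\psi_\pm'\overline{\psi_\pm})$ has $x$-derivative $\im(z^2)|\psi_\pm|^2$. If $z=ik$, it is therefore constant, equal to $k$. If $\pm\re z<0$, it equals $\im(z^2)\int_{\pm\infty}^x|\psi_\pm|^2$. In all cases it is positive. So $\psi_\pm$ has no zeros, and
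\[
w(x,z):=\frac{\psi_\pm'}{\psi_\pm}=z+\frac{m_\pm'}{m_\pm}\qquad(\pm\re z\le0)
\]
has positive imaginary part. Corollary \ref{zero} says precisely that the two definitions agree at $z=ik$. By Morera's theorem, $w(x,\cdot)$ is holomorphic in the upper half-plane.

By \eqref{large}, $w$ extends continuously, with real values, to real $z$ with $|z|>M$. It thus extends by reflection to $\C\setminus[-M,M]$. Again by \eqref{large}, $w-z$ is bounded near infinity, so it has a limit there. The limit is zero, because $m_-'\to0$ as $z\to+\infty$ in \eqref{Vol}.

By the Herglotz representation and Stieltjes inversion \cite[\S3.4]{Te}, a function with these properties has the form
\[
w(x,z)=z+\int_{[-M,M]}\frac{d\sigma_x(s)}{s-z}
\]
for a finite measure $\sigma_x\ge0$. In terms of the moments $\mu_n(x):=\int s^n\,d\sigma_x(s)$,
\[
w=z-\frac{\mu_0}{z}-\frac{\mu_1}{z^2}-\frac{\mu_2}{z^3}-\cdots,\qquad |z|>M .
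\]

Equation \eqref{ODE} reads $w_x+w^2=z^2-q$. In particular $w$ and $w_x$ are continuous on $\R\times\{|z|=2M\}$, so each $\mu_n$ is $C^1$ by Cauchy's formula. Comparing the coefficients of $1$, $z^{-1}$ and $z^{-2}$ gives $q=2\mu_0$, $\mu_0'=-2\mu_1$ and $\mu_1'=\mu_0^2-2\mu_2$. That is,
\[
u=6\mu_0,\qquad u_x=-12\mu_1,\qquad u_{xx}+\tfrac13u^2=24\mu_2 .
\]
Since $\sigma_x$ is a nonnegative measure on $[-M,M]$, we obtain
\[
u\ge0,\qquad |u_x|\le2Mu,\qquad 0\le u_{xx}+\tfrac13u^2\le4M^2u .
\]
Finally $u\le\frac12\|u_x\|_{L^1}\le M^2$, and \eqref{pw} follows.
\end{proof}

\section{End of proof of Theorem \ref{TH1}}\label{S4}

For $\phi\in C_c^\infty(\R)$, $c\in\R$ and $t>0$, the equation gives
\[
\int\phi(x-ct)\,u(t)-\int\phi\, u(0)=\int_0^t\!\!\int\phi'(x-cs)\,(u_{xx}+u^2-cu)\,dx\,ds .
\]
Since $|u_{xx}+u^2|\le5M^2u$, dominated convergence extends this to every $\phi\in C^1$ with $\phi$ and $\phi'$ bounded. Take $\phi(x)=\int_x^\infty\rho$, where $\rho$ is a bounded continuous probability density. By \eqref{pw},
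\begin{equation}\label{main}
\int\phi(x-ct)\,u(t)+\int_0^t\!\!\int\rho(x-cs)\Big(\frac23u^2-cu\Big)dx\,ds\le\int\phi\,u(0),
\end{equation}
and, with $A:=1+4M^2+16M^4$,
\begin{equation}\label{dom}
u^2+u_x^2+u_{xx}^2\le Au^2\le AM^2u .
\end{equation}

\medskip\noindent
\emph{Smoothing.} Choose $c=0$ and $\rho=\frac{c_0}2e^{-c_0|x|}$ in \eqref{main}. The first term is nonnegative and the right side is at most $M$. By \eqref{dom}, the integral in \eqref{Kato} is at most $3AM/c_0$.

\medskip\noindent
\emph{Decay.} Given $a>0$, choose $c=2a/t$ and use $\frac23u^2-cu\ge-\frac38c^2$ in \eqref{main}. Letting $\rho$ concentrate at $-a$, we find
\begin{equation}\label{HL}
\int_{-\infty}^{a}u(t,x)\,dx\le\int_{-\infty}^{-a}u(0,x)\,dx+\frac{3a^2}{2t}.
\end{equation}
The right side tends to zero if $a\to\infty$ and $a=o(t^{1/2})$, in particular for $a=Ct^{1/2}/\log t$. With \eqref{dom}, this proves \eqref{decay} as $t\to+\infty$. For $t\to-\infty$, apply the result to the solution $u(-t,-x)$.

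\medskip\noindent
\emph{Solitons and breathers.} Suppose $u(t+T,x)=u(t,x-\ell)$ with $\ell\le0$. At $t=nT$ and $a=t^{1/4}$, the left side of \eqref{HL} is $\int_{-\infty}^{a-n\ell}u(0)$, which tends to $\|u(0)\|_{L^1}$ as $n\to\infty$. Hence $u(0)=0$, and by time translation $u\equiv0$. \qed

\section{Proof of Theorem \ref{TH2}}\label{S5}

This section is independent of Sections \ref{S2}--\ref{S4}. Fix $\ve\le\frac14$ such that $\frac12s^2\le f(s)\le2s^2$ for $|s|\le\ve$, and note that $|u|\le\ve$. Let $F(s):=\int_0^sf$, and add the mass and energy densities:
\[
h:=u^2+u_x^2-2F(u).
\]
Since $|F(u)|\le u^2/6$, the function $h$ is comparable to $u^2+u_x^2$. With $v:=u_{xx}+f(u)$, so that $u_t=-v_x$, the classical local conservation laws (see Kato \cite{Ka}) are
\begin{align*}
(u^2)_t+(u^2)_{xxx}&=\big(3u_x^2-2uf(u)+2F(u)\big)_x,\\
\big(u_x^2-2F(u)\big)_t+\big(u_x^2+2F(u)\big)_{xxx}&=\big(2v^2+u_{xx}^2-f(u)^2\big)_x .
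\end{align*}
Their sum is $h_t+(h+4F(u))_{xxx}=J_x$, where, by the choice of $\ve$,
\[
J:=2v^2+u_{xx}^2-f(u)^2+3u_x^2-2uf(u)+2F(u)\ \ge\ u_{xx}^2+3h-6u^2 .
\]
For $\Phi=\Phi_\pm:=\tanh(x/\la(t)\pm1)$ and $t\ge2$, this gives
\begin{equation}\label{energy}
\frac d{dt}\int\Phi h=\int\big(\Phi_th-\Phi_xJ+\Phi_{xxx}(h+4F(u))\big).
\end{equation}
This is the identity required of solutions in Theorem \ref{TH2}. It holds for $C_tH^3$ solutions by the computation above. We use only the inequality ``$\le$'', integrated in time. By lower semicontinuity, that inequality passes to local-in-time $C_tH^1$ limits of such solutions, as in the well-posedness theory of \cite{KPV}.

Write $\Phi_t=-c\,\Phi_x$ with $c:=x\la'/\la$, and put $r:=(\la')^2+\la^{-3}\in L^1(2,\infty)$. Since $\la\ge1$,
\[
\|c^2\Phi_x\|_{L^1}+\|c^2\Phi_x\|_{L^\infty}+\|\Phi_{xxx}\|_{L^\infty}\lesssim r .
\]
Both $u$ and $h$ are bounded in $L^1$. Using $cu\le\frac14u^2+c^2$ and $|c|\le1+c^2$, we get from \eqref{gKdV} and \eqref{energy}, for some constant $K$,
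\begin{align}
\frac d{dt}\int\Phi u&=\int\Phi_x(f(u)-cu)+\int\Phi_{xxx}u\ \ge\ \frac14\int\Phi_xu^2-Kr,\label{one}\\
\frac d{dt}\int\Phi h&\le-\int\Phi_x(u_{xx}^2+2h)+6\int\Phi_xu^2+Kr.\label{two}
\end{align}

As $\int\Phi u$ is bounded, \eqref{one} shows that $\int\Phi_xu^2$ is integrable in time. As $\int\Phi h$ is bounded, \eqref{two} then gives \eqref{Kato2}. It also shows that $\int\Phi h$ converges as $t\to\infty$, being bounded and the sum of a nonincreasing function and a convergent one. Hence
\[
N(t):=\int(\Phi_+-\Phi_-)\,h
\]
converges too. Now $N$ is comparable to $\int\sech^2(x/\la)(u^2+u_x^2)$, so $N/\la$ is integrable by \eqref{Kato2}, whereas $1/\la$ is not. The limit of $N$ is therefore zero. This proves \eqref{decay} as $t\to+\infty$, and the symmetry $u(-t,-x)$ handles $t\to-\infty$. The statement on periodic solutions follows from \eqref{decay}. \qed

\end{document}
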